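# Adaptive Contracts With and Without Independent Evaluations

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer of AI services can save on quality control by ordering a costly evaluation only after certain results of a cheap one. Saig et al. (2026) showed that the cheapest such *adaptive contract* for the costliest action can be found efficiently when the two evaluations are independent and have monotone likelihood ratios (MLRP). They proved hardness when either assumption is dropped. We show that independence is neither necessary nor sufficient for tractability. First, we extend their algorithm to correlated evaluations with a joint form of MLRP, and give algorithms for every target action when hidden states are few or tests are exchangeable. Second, we prove that even under both assumptions, with rewards in $\{0,1\}$, it is NP-hard to tell optimal utility at least $1-\varepsilon$ from optimal utility $0$. The same gap holds for the costliest action once a third opinion is available. Finally, we extend the two-opinion hardness to all three restricted models of randomized inspection, including the one whose complexity was open.

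## 1 Introduction

An organization that buys LLM services sees the responses it receives, but not the model that wrote them. The provider can therefore serve a cheaper model than the one it bills for. Paying by measured performance counters this moral hazard (Saig, Einav and Talgam-Cohen, 2024), but accurate measurements are expensive. Saig, Garbuz, Procaccia, Talgam-Cohen and Tucker-Foltz (2026), cited below as [S26], proposed *adaptive contracts*, in which a free coarse evaluation determines whether a costly refined one is ordered.

Their algorithm for an unbounded number of models needs the two evaluations to be independent, and it needs the user to want the costliest model. Either premise can fail.

**Example 1.1 (Correlated tests).** A user runs a few unit tests on generated code and may pay to run more. All tests probe the same program, so the first results predict the later ones even when the model is known.

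**Example 1.2 (A mid-tier model).** The best model may not be worth its price. The user then wants an intermediate one, and must deter deviations both to cheaper and to more expensive models.

**Contributions.** We determine what happens when each premise is removed.

*Independence is not necessary* (Section 3). The algorithm and structure theorem of [S26, Thm. 3.5] hold for all correlated evaluations satisfying a joint form of MLRP (Theorem 3.2). Their algorithm for constantly many actions [S26, Thm. 3.2] extends to any number of actions with constantly many hidden states (Theorem 3.4). These results answer their question about a hidden state of nature, and prove the simplicity they observed experimentally under Beta-Binomial correlation. We also give two further algorithms that handle every target action (Theorems 3.5 and 3.6).

*Independence is not sufficient* (Section 4). The known lower bounds are constant-factor hardness without independence [S26, Thm. 4.1] and exact hardness without MLRP [S26, Thm. 4.2]. Our main theorem keeps both assumptions and has the widest possible gap: with rewards in $\{0,1\}$, utility $1-\varepsilon$ cannot be told from utility $0$ unless P = NP (Theorem 4.1). No approximation ratio is achievable even for identically distributed evaluations (Theorem 4.2). The positive result for the costliest action also fails with three opinions (Theorem 4.3), which answers another question of [S26].

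*Restricted randomization does not remove the hardness* (Section 5). Theorems 4.1 and 4.2 hold in the CoNI, UMI and UNI models. The complexity of CoNI, and hardness under independence for all three, were left open in [S26].

**Related work.** Dütting, Feldman and Talgam-Cohen (2024) survey algorithmic contract design. The closest work is [S26]. We take from it the model, the idea of enumerating small inspection sets, and the idea of using one deviation per edge to force the inspected signals to form a cover. What is new in our reductions is how an arbitrary hypergraph is embedded in independent evaluations satisfying MLRP. Conditional monitoring was studied by Dye (1986), and sequential monitoring by Georgiadis and Szentes (2020). Ezra, Leonardi and Russo (2026) let the principal inspect actions rather than outcomes. In a multitask model, Saig, Talgam-Cohen and Tolkowsky (2026) also find that under independence a minimum-payment problem is easy while the full problem is NP-hard.

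Our algorithms use several established tools. Shifting payments toward better likelihood ratios and using sparse basic solutions are standard (Dütting, Roughgarden and Talgam-Cohen, 2019). Multivariate likelihood-ratio orders go back to Karlin and Rinott (1980) and Whitt (1982), and the use of sufficient statistics to Holmström (1979). Approximate incentive compatibility for contracts is due to Dütting, Roughgarden and Talgam-Cohen (2021). Our quantile rounding resembles the linear grouping of Fernandez de la Vega and Lueker (1981).

## 2 Adaptive Contract Setting

We use the model of [S26].

**Setting.** An agent picks an action $i\in[n]$, with costs $0\le c_1\le\dots\le c_n$. The principal sees one of $\ell$ *signals* $k\sim\mathbf q^0_i$. She may inspect it at cost $d_k\ge0$ and see an *outcome* $j\sim\mathbf q^k_i$. Write $P_i(k,j)=q^0_{i,k}q^k_{i,j}$. Whether or not she inspects, she gets a reward $r_{k,j}$, with mean $R_i$. Rewards are *monotone* if they are nondecreasing in $k$ and $j$.

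**MLRP and independence.** A matrix $\mathbf q$ satisfies *MLRP* if $q_{i,k}q_{i',k'}\ge q_{i,k'}q_{i',k}$ whenever $i<i'$ and $k<k'$. A setting satisfies MLRP if $\mathbf q^0$ and all $\mathbf q^k$ do. It satisfies *ISOP* (independence of signal and outcome) if all $\mathbf q^k$ equal one matrix $\mathbf q$. It satisfies *Symmetric-ISOP* if also $\mathbf q^0=\mathbf q$ and $r_{k,j}=r_{j,k}$.

**Adaptive contract.** A contract specifies whether each signal is inspected, $p_k\in\{0,1\}$. It pays $s_k\ge0$ for an uninspected signal and $t_{k,j}\ge0$ for an inspected pair. The expected transfer and inspection cost under action $i$ are
$$T_i=\sum_k q^0_{i,k}\Big((1-p_k)s_k+p_k\sum_j q^k_{i,j}t_{k,j}\Big),\qquad D_i=\sum_k q^0_{i,k}p_kd_k .$$
The contract *implements* $a$ if $T_a-c_a\ge T_i-c_i$ for all $i$. The agent breaks ties in the principal's favor.

**Principal's goal.** A *MIN-PAY* contract for an implementable action $a$ minimizes $T_a+D_a$ among contracts implementing $a$. An *optimal* contract maximizes the utility $R_a-T_a-D_a$ over all actions as well. The *first best* is $\max_i(R_i-c_i)$. Once the inspected set is fixed, MIN-PAY is a linear program (LP).

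## 3 Computing Optimal Contracts Without Independence

Each algorithm below bounds the number of inspected signals and then solves one LP per candidate set. Proofs are in Appendix B.

**Family 1: Monotone correlated evaluations.** Suppose all inspections have the same outcome set $[m]$, and order pairs $\omega=(k,j)$ coordinatewise.

**Definition 3.1 (Joint MLRP).** A setting satisfies *joint MLRP* if it satisfies MLRP and:

1. $P_i(\omega)P_{i'}(\omega')\ge P_i(\omega')P_{i'}(\omega)$ whenever $i<i'$ and $\omega\le\omega'$;
2. the support of $P_n$ is closed under coordinatewise maximum.

The second condition is automatic under full support.

**Theorem 3.2.** *Under joint MLRP, some MIN-PAY contract for action $n$ inspects at most one signal, and pays for at most one uninspected signal and one inspected pair. It can be found by solving $\ell+1$ LPs.*

Say that the evaluations are *driven by a hidden state* if
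$$P_i(k,j)=\int\mu(i,\vartheta)\,\alpha(\vartheta,k)\,\beta(\vartheta,j)\,d\vartheta ,$$
with a sum in place of the integral for discrete states. That is, the action generates a state $\vartheta\in\mathbb R$, such as the quality of the code, and the state generates the two evaluations independently.

**Proposition 3.3.** *Joint MLRP holds under MLRP and ISOP. It also holds when the evaluations are driven by a hidden state and the kernels $\mu,\alpha,\beta$ satisfy MLRP.*

Thus Theorem 3.2 contains [S26, Thm. 3.5]. It also covers their Beta-Binomial model, where $\vartheta\sim\mathrm{Beta}(\nu x_i,\nu(1-x_i))$ for pass rates $x_1\le\dots\le x_n$ and both evaluations are binomial given $\vartheta$. The proof does not use the order of the costs, so it applies whenever the target has the highest pass rate.

**Family 2: Few hidden states.** Let $\rho$ be the rank of the matrix with rows $P_1,\dots,P_n$. Clearly $\rho\le n$. If the evaluations are driven by a hidden state, $\rho$ is also at most the number of states.

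**Theorem 3.4.** *Every implementable action has a MIN-PAY contract inspecting at most $\rho-1$ signals. An optimal contract can thus be computed in polynomial time for constant $\rho$, without assuming MLRP.*

Some restriction on the state is needed: taking $\vartheta=(k,j)$ shows that every setting is driven by a hidden state.

**Family 3: Exchangeable tests.** Let the signal count the passes among $b_1$ tests, and the outcome count the passes among $b_2$ further tests. Assume that under each action the $b_1+b_2$ results are exchangeable. This includes every mixture of i.i.d. tests.

**Theorem 3.5.** *With exchangeable tests, every implementable action has a MIN-PAY contract inspecting at most $2\lceil (b_1+1)/(b_2+2)\rceil$ signals. An optimal contract can thus be computed in polynomial time when $b_1=O(b_2)$, without assuming MLRP.*

In particular, two inspected signals suffice whenever the second suite is at least as large as the first.

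**Family 4: Few outcomes.** A contract *$\delta$-implements* $a$ if $(1+\delta)T_a-c_a\ge T_i-c_i$ for all $i$.

**Theorem 3.6.** *Assume joint MLRP and let $\delta>0$. Every implementable action $a$ is $\delta$-implemented by a contract that inspects at most $m\lceil1/\delta\rceil$ signals and costs no more than a MIN-PAY contract for $a$. For constant $m$ and $\delta$, one can therefore find in polynomial time a contract and an action it $\delta$-implements whose utility is at least the optimum.*

Theorem 4.2 shows that the relaxation is necessary already for $m=2$.

## 4 Computational Hardness Under Independence

We now show that the restriction to the costliest action in [S26, Thm. 3.5] cannot be removed. Full proofs are in Appendix C. Throughout, $\varepsilon\in(0,1)$ is an arbitrary constant.

**Theorem 4.1 (Main theorem).** *Consider settings with MLRP, ISOP, a uniform inspection cost, and monotone rewards in $\{0,1\}$. It is NP-hard to distinguish the following cases:*

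- *YES: some contract has utility at least $1-\varepsilon$.*
- *NO: no contract has positive utility.*

*In the YES case the contract implements action $n-1$.*

Unless P = NP, no efficient algorithm therefore achieves any multiplicative guarantee, or any constant additive error below the trivial value $1$.

*Proof sketch.* We reduce from hypergraph vertex cover. Each vertex gets a signal and an outcome, and each edge gets a cheap deviation. The likelihood ratios of the two evaluations are so steep that the incidence structure can be multiplied in without violating MLRP. The two slopes cancel on the diagonal of the signal–outcome grid. Payments below the diagonal attract the cheap deviations, and payments above it attract a single costlier action. Only the diagonal is usable, and there the inspected vertices must cover every edge. ∎

That reduction uses exponentially small probabilities, of polynomial bit length. A second one avoids them and works in the symmetric case.

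**Theorem 4.2.** *Consider settings with MLRP, Symmetric-ISOP, a uniform inspection cost, monotone rewards, and a positive first best. It is NP-hard to distinguish settings where some contract earns a $1-\varepsilon$ fraction of the first best from settings where no contract has positive utility. This holds even if all numerators and denominators are polynomially bounded. With ISOP in place of Symmetric-ISOP, it also holds for two outcomes.*

*Proof sketch.* The slopes are now slight, and each vertex gets two signals placed symmetrically about a center. Cheap deviations push payments toward high signals, and a costlier action pushes them back. A weighted sum of the two incentive constraints cancels the slopes and leaves a covering constraint. ∎

Finally, suppose there are three evaluations, independent given the action, each satisfying MLRP. The first is free. After each result, the principal either stops and pays according to the history, or buys the next evaluation at a price that does not depend on the history.

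**Theorem 4.3.** *With three opinions and monotone rewards in $\{0,1\}$, it is NP-hard to distinguish settings where a contract implementing action $n$ has utility at least $1-\varepsilon$ from settings where no contract has positive utility.*

*Proof sketch.* The first two opinions form the grid. The expected price of the third opinion replaces the costlier action in ruling out the region above the diagonal. ∎

## 5 Beyond Deterministic Inspection

Now let $p_k\in[0,1]$ be an inspection probability. Without further constraints, the supremum utility is computable in polynomial time, but approaching it may require unbounded payments [S26, Thm. 5.1, Cor. 5.2]. That paper proposes three restricted models. For a contract implementing $a$, put $\bar t_k=\sum_jq^k_{a,j}t_{k,j}$.

- **Committed Negative Inspection (CoNI):** $t_{k,j}\le s_k$ for all $k,j$.
- **Uncommitted Mixed Inspection (UMI):** $s_k\ge d_k+\bar t_k$ if $p_k>0$, and $s_k\le d_k+\bar t_k$ if $p_k<1$.
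- **Uncommitted Negative Inspection (UNI):** both sets of constraints.

**Theorem 5.1.** *Theorems 4.1 and 4.2 hold in each of CoNI, UMI and UNI.*

In all three models, inspecting rarely is compatible with strong incentives only if the payment without inspection is large. Lemma A.2 expresses this as one inequality, which lets Appendix C treat the deterministic and randomized cases together.

## 6 Discussion

For the costliest action and two opinions, a joint monotonicity condition can replace independence. For an intermediate action, or with a third opinion, independence and MLRP together give no worst-case guarantee.

Several questions remain. Our algorithms use deterministic inspection, and we do not know the complexity of the restricted randomized models for action $n$ under ISOP and MLRP. We also do not know whether Theorem 3.6 extends to unboundedly many outcomes, or whether Theorem 4.3 holds when all opinions have the same price.

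## References

- I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.
- P. Dütting, M. Feldman, I. Talgam-Cohen. Algorithmic contract theory: A survey. *Found. Trends Theor. Comput. Sci.*, 2024.
- P. Dütting, T. Roughgarden, I. Talgam-Cohen. Simple versus optimal contracts. *EC*, 2019.
- P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. *SIAM J. Comput.*, 2021.
- R. Dye. Optimal monitoring policies in agencies. *RAND J. Econ.*, 1986.
- T. Ezra, S. Leonardi, M. Russo. Contracts with inspections. *SODA*, 2026.
- W. Fernandez de la Vega, G. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1981.
- G. Georgiadis, B. Szentes. Optimal monitoring design. *Econometrica*, 2020.
- B. Holmström. Moral hazard and observability. *Bell J. Econ.*, 1979.
- S. Karlin, Y. Rinott. Classes of orderings of measures and related correlation inequalities I. *J. Multivariate Anal.*, 1980.
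- E. Saig, O. Einav, I. Talgam-Cohen. Incentivizing quality text generation via statistical contracts. *NeurIPS*, 2024.
- [S26] E. Saig, T. Garbuz, A. D. Procaccia, I. Talgam-Cohen, J. Tucker-Foltz. Adaptive contracts for cost-effective AI delegation. *ICML*, 2026. arXiv:2603.17212.
- E. Saig, I. Talgam-Cohen, Y. Tolkowsky. Multitask contracts: Realizing the value of bundling. arXiv:2612.06008, 2026.
- W. Whitt. Multivariate monotone likelihood ratio and uniform conditional stochastic order. *J. Appl. Probab.*, 1982.

## A Proof Preliminaries

Fix a target action $a$. A *leaf* is an uninspected signal $k$ or an inspected pair $(k,j)$. It is *reachable* if $q^0_{a,k}>0$ or $P_a(k,j)>0$, respectively. The *mass* of a leaf is its contribution to $T_a$:
$$\sigma_k=q^0_{a,k}(1-p_k)s_k,\qquad z_{k,j}=P_a(k,j)\,p_k\,t_{k,j}.$$
Put $z_k=\sum_jz_{k,j}$. On reachable leaves, define the likelihood ratios $L_i(k)=q^0_{i,k}/q^0_{a,k}$ and $L_i(k,j)=P_i(k,j)/P_a(k,j)$. Summing over reachable leaves,
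$$T_i\ \ge\ \sum_k\sigma_kL_i(k)+\sum_{k,j}z_{k,j}L_i(k,j).\tag{1}$$
Equality holds for $i=a$. It holds for all $i$ if only reachable leaves are paid.

A reachable leaf $\omega'$ *dominates* a reachable leaf $\omega$ if $L_i(\omega')\le L_i(\omega)$ for all $i$.

**Lemma A.1.** *Take a deterministic contract implementing $a$. Each of the following operations preserves implementation and does not increase $T_a+D_a$:*

1. *removing all payments on unreachable leaves;*
2. *after that, moving the mass of a leaf to a leaf of the contract that dominates it;*
3. *setting $p_k=s_k=0$ for an inspected signal with no paid outcome.*

*Proof.* The first two operations keep $T_a$ and $D_a$ fixed and, by (1), raise no $T_i$. The third changes no $T_i$ and does not raise $D_a$. ∎

Call a contract *admissible* if it is deterministic or feasible in CoNI, UMI or UNI.

**Lemma A.2.** *Every admissible contract implementing $a$ satisfies*
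$$z_k\le p_k(\sigma_k+z_k)\quad\text{for all }k.\tag{2}$$
*Conversely, every deterministic contract can be made feasible in all three models without changing any $T_i$ or $D_i$.*

*Proof.* Inequality (2) is immediate for $p_k\in\{0,1\}$. Otherwise, each model gives $\bar t_k\le s_k$. Multiplying by $q^0_{a,k}p_k(1-p_k)$ yields $(1-p_k)z_k\le p_k\sigma_k$, which is (2).

The converse is from [S26, Thm. 5.4]: set $t_{k,j}=s_k$ when $p_k=0$, and $s_k=d_k+\max_jt_{k,j}$ when $p_k=1$. ∎

## B Tractability

In each proof we start from a MIN-PAY contract that pays only on reachable leaves.

### B.1 Proof of Theorem 3.2

Suppose some inspected pair is paid, and let $\omega^*$ be the coordinatewise maximum of the paid pairs. Its signal belongs to one of them, so that signal is inspected. By condition 2 of Definition 3.1, $\omega^*$ is reachable. Condition 1 with $i'=n$ shows that $\omega^*$ dominates every paid pair. Move all their mass to $\omega^*$.

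Now stop inspecting every signal without a paid outcome, which leaves at most one inspected signal. By MLRP of $\mathbf q^0$, the highest reachable uninspected signal dominates the other reachable uninspected signals, so move their mass to it. By Lemma A.1 the contract is still MIN-PAY. There are $\ell+1$ inspection sets of size at most one. ∎

### B.2 Proof of Proposition 3.3

A nonnegative function $F$ on a product of totally ordered sets is *log-supermodular* if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$ for all $x,y$. For two variables this is MLRP. Products of log-supermodular functions are log-supermodular, and integrating out a coordinate preserves the property (Karlin and Rinott, 1980).

In both cases of the proposition, $(i,k,j)\mapsto P_i(k,j)$ is therefore log-supermodular. Taking $x=(i',\omega)$ and $y=(i,\omega')$ gives condition 1. Taking $x=(n,\omega)$ and $y=(n,\omega')$ gives condition 2. Summing over $j$ gives MLRP of $\mathbf q^0$, and fixing $k$ gives MLRP of $\mathbf q^k$. ∎

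### B.3 Proof of Theorem 3.4

Fix the contract's inspection set and let $v$ be its vector of leaf payments. Let $f_i$ be the distribution over leaves under action $i$. It is the image of $P_i$ under a linear map that does not depend on $i$.

The vectors $P_i-P_a$ lie in the row space of $P$ and have coordinate sum zero, while $P_a$ has sum one. Hence they span at most $\rho-1$ dimensions, and so do the vectors $f_i-f_a$. Consider the LP
$$\min\ f_a\cdot v'\quad\text{subject to}\quad v'\ge0,\qquad (f_i-f_a)\cdot v'=(f_i-f_a)\cdot v\ \ \text{for all }i.$$
It is feasible and bounded, so it has an optimal basic solution, with at most $\rho-1$ nonzero entries. This solution implements $a$ at no greater cost. Dropping unpaid inspections leaves at most $\rho-1$ inspected signals. The algorithm tries at most $(\ell+1)^{\rho-1}$ sets per action. ∎

### B.4 Proof of Theorem 3.5

By exchangeability, $P_i(k,j)=\binom{b_1}{k}\binom{b_2}{j}\psi_i(k+j)$ for some function $\psi_i$. Thus the reachability and likelihood ratios of a pair depend only on $k+j$.

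Choose a MIN-PAY contract with the fewest inspected signals. Suppose it inspects $k_1<k_2<k_3$ with $k_3-k_1\le b_2+1$. Every total $k_2+j$ lies in $[k_1,k_1+b_2]$ or in $[k_3,k_3+b_2]$. So each paid pair at $k_2$ has the same likelihood ratios as some pair at $k_1$ or $k_3$. Lemma A.1 then removes $k_2$, a contradiction.

Hence any $b_2+2$ consecutive signals include at most two inspected ones. There are $b_1+1$ signals in total, which gives the bound. ∎

### B.5 Proof of Theorem 3.6

Let $B=\lceil1/\delta\rceil+1$. Fix an outcome $j$ with $Z=\sum_kz_{k,j}>0$. Let $k(x)$, for $x\in(0,1)$, be the quantile function of the distribution $(z_{k,j}/Z)_k$. Replace the masses $(z_{k,j})_k$ by mass $Z/B$ at each of the signals $k(1/B),\dots,k((B-1)/B)$, counted with multiplicity.

For any action $i$, the function $F(x)=L_i(k(x),j)$ is nonnegative. By condition 1 of Definition 3.1, it is nonincreasing if $i\le a$ and nondecreasing if $i\ge a$. In either case,
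$$\frac1B\sum_{b=1}^{B-1}F(b/B)\le\int_0^1F(x)\,dx .$$
To see this, compare each term with the integral over the interval of length $1/B$ to its left in the first case, and to its right in the second. So the replacement raises no $T_i$.

Do this for every $j$, and drop unpaid inspections. At most $m(B-1)$ signals remain inspected. The new transfers satisfy $T'_i\le T_i$ for all $i$, and $T'_a\ge(1-1/B)T_a$. Since $(1+\delta)(1-1/B)\ge1$,
$$(1+\delta)T'_a-c_a\ \ge\ T_a-c_a\ \ge\ T_i-c_i\ \ge\ T'_i-c_i .$$
The relaxed constraints are linear in the payments. One LP per action and per set of at most $m(B-1)$ signals therefore suffices. ∎

## C Hardness

### C.1 Common framework

Dinur, Guruswami, Khot and Regev (2005) prove the following for all constants $f\ge3$ and $\xi>0$. It is NP-hard to distinguish $f$-uniform hypergraphs with a vertex cover of relative size at most $1/(f-1)+\xi$ from those in which every cover has relative size at least $1-\xi$.

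Fix a perfect square $f\ge16/\varepsilon^2$. Given an $f$-uniform hypergraph with vertices $[N]$, edges numbered $1,\dots,E$ with $E\ge1$, and an integer $K\in[N]$, it is then NP-hard to distinguish:

- **YES:** there is a vertex cover of size $K$.
- **NO:** every vertex cover has more than $fK/2$ vertices.

Each construction has, in increasing order of cost, a null action $o$ of cost $0$, one action $e$ per edge, and a target $g$. The first two constructions also have a top action $h$. Masses and likelihood ratios are taken with respect to $g$.

Every action $i\ne g$ will satisfy $R_i\le c_i$. A contract implementing $i$ has $T_i-c_i\ge T_o\ge0$. Therefore *only $g$ can yield positive utility, and implementing $g$ requires $T_g\ge c_g$.*

We verify MLRP by checking that the probability ratio of each action to its predecessor is nondecreasing. Other ratios are products of these. Two observations help. First, a point mass on the lowest value satisfies MLRP against any later row. Second, if the ratio of two distributions is at most $1$ at all values but one, it is at least $1$ at the remaining value, and vice versa.

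In C.2 and C.3, the YES contract is deterministic and the NO argument covers all admissible contracts. By Lemma A.2, these two subsections also prove Theorem 5.1.

### C.2 Proof of Theorem 4.1

**Construction.** Set
$$c_g=\frac1{K\sqrt f},\qquad \Lambda=\frac{16}{c_g},\qquad \Lambda_e=4^{E-e}\Lambda,\qquad \eta=\frac1{N\Lambda_1^{N+2}} .$$
Let $A_{e,u}=1/2$ if vertex $u$ lies in edge $e$, and $A_{e,u}=1$ otherwise.

The signals are $-N<\dots<-1<0$, and the outcomes are $\bot<0<1<\dots<N$. The two are independent, with the following distributions.

| Action | Probability of signal $-u$, $u\in[N]$ | Outcome probabilities | Cost |
|---|---|---|---|
| $o$ | as for edge $1$ | $\bot$ surely | $0$ |
| $e$ | $\eta A_{e,u}\Lambda_e^{u+1}$ | $q_{g,j}\Lambda_e^{-(j+1)}$ for $j\ge0$; the rest on $\bot$ | $R_e$ |
| $g$ | $\eta$ | $\eta$ for $j\ge1$; the rest on $0$ | $c_g$ |
| $h$ | $\eta\Lambda^{-u}$ | $\eta\Lambda^{j}$ for $j\ge1$; the rest on $0$ | $1$ |

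Signal $0$ receives the remaining probability, which is at least $1-1/\Lambda$ under every action. Every inspection costs $d=c_g/\eta$. The reward is $0$ for outcome $\bot$ and $1$ otherwise.

Thus $R_o=0$ and $R_g=R_h=1$. Also $R_e$ is increasing in $e$, with $0<R_e\le1/\Lambda<c_g$. All numbers have polynomial bit length.

**MLRP.** At signal $-u$, the ratio of action $e+1$ to action $e$ is $4^{-(u+1)}A_{e+1,u}/A_{e,u}$. The factor $A_{e+1,u}/A_{e,u}$ lies in $[1/2,2]$, so this ratio is below $1$ and nonincreasing in $u$. The same holds for the ratio $1/(A_{E,u}\Lambda^{u+1})$ of $g$ to $E$, and for the ratio $\Lambda^{-u}$ of $h$ to $g$. All three ratios exceed $1$ at signal $0$.

At outcome $j\ge0$, the ratios of $e+1$ to $e$ and of $g$ to $E$ are $4^{j+1}$ and $\Lambda^{j+1}$. Both are below $1$ at $\bot$. The ratio of $h$ to $g$ is $\Lambda^j$ for $j\ge1$ and is below $1$ at $j=0$. Neither $g$ nor $h$ produces $\bot$. Hence MLRP holds.

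For $u\in[N]$, the likelihood ratios of the pairs are
$$L_e(-u,j)=A_{e,u}\Lambda_e^{u-j}\quad(j\ge0),\qquad L_h(-u,j)=\Lambda^{j-u}\quad(j\ge1).\tag{3}$$

**YES case.** Let $C$ be a cover of size $K$. Inspect $-u$ for each $u\in C$, put mass $2c_g$ on the pair $(-u,u)$, and pay nothing else.

By (3), $T_h=T_g=2c_gK$. Since $C$ meets each edge $e$, we have $T_e\le T_g-c_g$. Also $T_o=0$. So the contract implements $g$. Its inspection cost is $c_gK$, and its utility is $1-3c_gK=1-3/\sqrt f\ge1-\varepsilon$.

**NO case.** Suppose an admissible contract has positive utility. Then it implements $g$, and $T_g+D_g<1$.

Two groups of leaves have small mass.

- *Pairs at signal $0$.* We have $p_0d/2\le D_g<1$ and $d\ge2\Lambda$, so $p_0\le1/\Lambda$. By (2), $z_0\le1/\Lambda$.
- *Pairs $(-u,j)$ with $j>u\ge1$.* The incentive constraint for $h$ gives $T_h\le T_g+1\le2$. These pairs have $L_h\ge\Lambda$, so by (1) their total mass is at most $2/\Lambda$.

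Fix an edge $e$. By (1), $T_g-T_e$ is at most the sum over reachable leaves of mass times $1-L_e$. We bound the contributions.

- The two groups above contribute at most $3/\Lambda$.
- The uninspected signal $0$ has $L_e\ge1-1/\Lambda$, so it contributes at most $1/\Lambda$.
- The other uninspected signals, and the pairs $(-u,j)$ with $j<u$, have $L_e\ge1$ and contribute at most $0$.
- A diagonal pair $(-u,u)$ has $1-L_e=1/2$ if $u\in e$, and $1-L_e=0$ otherwise.

Therefore
$$c_g-\frac1\Lambda\ \le\ c_g-c_e\ \le\ T_g-T_e\ \le\ \frac4\Lambda+\frac12\sum_{u\in e}z_{-u,u}.$$
Since $5/\Lambda\le c_g/2$, we obtain $\sum_{u\in e}z_{-u,u}\ge c_g$. As each edge has $f$ vertices, $C=\{u:z_{-u,u}\ge c_g/f\}$ is a vertex cover.

For $u\in C$, the signal $k=-u$ contributes $\sigma_k+z_k+p_kc_g$ to $T_g+D_g$. By the AM–GM inequality and (2),
$$\sigma_k+z_k+p_kc_g\ \ge\ 2\sqrt{c_g\,p_k(\sigma_k+z_k)}\ \ge\ 2\sqrt{c_gz_k}\ \ge\ \frac{2c_g}{\sqrt f}.$$
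Since $|C|>fK/2$, this gives $T_g+D_g>c_gK\sqrt f=1$, a contradiction. ∎

### C.3 Proof of Theorem 4.2

**Construction.** Set
$$M=2N+1,\quad Y=4EM+1,\quad \kappa=\frac1{40fKY^2},\quad W=\frac{\kappa}{36K},\quad \eta=\frac W{fK}.$$
Note that $\kappa Y\le1/100$, $W\le1/100$ and $2N\eta\le1/100$.

Both evaluations take values in $\{0,1,\dots,M\}$ and are i.i.d. given the action. Vertex $u$ is *represented* by the two signals $u$ and $M-u$. Let $B_{e,k}=1$ if $k$ represents a vertex of $e$, and $B_{e,k}=0$ otherwise. Put
$$\theta_e=4(E+1-e),\qquad y_{e,k}=\theta_ek+B_{e,k}\le Y .$$

Under $g$, each $k\in[2N]$ has probability $\eta$, and $M$ has probability $1/4$. For $k\in[M]$, define the probabilities under $e$ and $h$ through their likelihood ratios:
$$L_e(k)=\lambda_k(1-\kappa y_{e,k}),\qquad L_h(k)=\frac32+\frac k{2M}.$$
Here $\lambda_k=3/4$ for $k<M$ and $\lambda_M=1/4$. In each case signal $0$ receives the remaining probability, which is positive. Under $o$, signal $0$ is certain.

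Every inspection costs $4$. Let $C_e=\frac3{16}(1-\kappa\theta_eM)$, which lies in $[1/6,1/5]$. The action costs are
$$c_o=0,\qquad c_e=C_e\Big(1-\frac{\kappa\theta_eM}2-\frac\kappa K\Big),\qquad c_g=1,\qquad c_h=\frac72 ,$$
and they are strictly increasing.

The reward is $0$, $1+W$ or $10(1+W)$, according as zero, one or both evaluations equal $M$. It is symmetric and monotone. If $M$ has probability $x$, the expected reward is $(1+W)(2x+8x^2)$. Hence
$$R_g=1+W,\qquad R_h=3(1+W)<c_h,\qquad R_e\le\tfrac5{32}(1+W)<\tfrac3{16}(0.99)^2\le c_e .$$
So the first best is $W$. All numerators and denominators are polynomially bounded.

**MLRP.** It suffices to show that each consecutive ratio is nondecreasing and at least $1$ on $[M]$. This is clear for the ratio $L_h(k)$ of $h$ to $g$. It holds for the ratio $1/L_E(k)$ of $g$ to $E$, because $\lambda_k$ is nonincreasing and $y_{E,k}$ is increasing.

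For the ratio of $e+1$ to $e$, write $y_k=y_{e,k}$ and $y'_k=y_{e+1,k}$. The difference $y_k-y'_k=4k+B_{e,k}-B_{e+1,k}$ is positive, so the ratio exceeds $1$. This difference grows by at least $2$ when $k$ grows by $1$. Therefore
$$(1-\kappa y_k)(1-\kappa y'_{k+1})-(1-\kappa y_{k+1})(1-\kappa y'_k)\ \ge\ 2\kappa-\kappa^2Y^2>0,$$
and the ratio is increasing.

For $k\in[2N]$, independence gives
$$L_e(k,M)=C_e(1-\kappa\theta_ek-\kappa B_{e,k}),\qquad L_h(k,M)=3+\frac kM .\tag{4}$$

**YES case.** Inspect the $2K$ signals representing a cover of size $K$. Put mass $1/(2K)$ on $(k,M)$ for each of them, and pay nothing else.

The inspected signals average to $M/2$, and for every $e$ at least two of them have $B_{e,k}=1$. By (4), $T_g=c_g$, $T_h=c_h$ and $T_e\le c_e$. Also $T_o=0$. So the contract implements $g$. Its inspection cost is $8K\eta=8W/f$, and its utility is $(1-8/f)W\ge(1-\varepsilon)W$.

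**NO case.** Suppose an admissible contract has positive utility. Then it implements $g$, with $T_g\ge1$ and $T_g+D_g<1+W$. In particular $D_g<W$.

Signals $0$ and $M$ each have probability at least $1/4$ under $g$, so $p_0,p_M<W$. By (2), $z_0+z_M\le WT_g\le2W$.

Fix an edge $e$ and define
$$\gamma=C_e\kappa\theta_eM,\qquad \phi=C_e+3\gamma,\qquad \Phi=L_e+\gamma L_h .$$
Then $\gamma\le1$ and $\phi\le\frac3{16}\cdot1.03<0.194$. Also $c_e+\gamma c_h=\phi-C_e\kappa/K$. Adding the incentive constraint for $e$ to $\gamma$ times the one for $h$ gives
$$T_e+\gamma T_h\ \le\ c_e+\gamma c_h+(1+\gamma)(T_g-1)\ \le\ \phi-\frac{C_e\kappa}K+2W.\tag{5}$$

We bound $\Phi$ from below on every leaf.

- On $(k,M)$ with $k\in[2N]$, the terms linear in $k$ in (4) cancel, and $\Phi=\phi-C_e\kappa B_{e,k}$.
- On uninspected signals, and on $(k,j)$ with $k\in[2N]$ and $j<M$, we have $\Phi\ge L_e\ge0.99/4\ge\phi+1/20$. This uses $L_e(0)\ge1$, $L_e(k)\ge0.74$ for $k\in[2N]$, and $L_e(M)\ge0.99/4$.
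- On the pairs at signals $0$ and $M$, whose total mass is at most $2W$, we have $\Phi\ge0\ge\phi-1/5$.

Let $\sigma=\sum_k\sigma_k$ and $x_e=\sum_kB_{e,k}z_{k,M}$. By (1) and $T_g\ge1$,
$$T_e+\gamma T_h\ \ge\ \phi-C_e\kappa x_e+\frac\sigma{20}-\frac{2W}5 .$$
Combining this with (5) yields
$$C_e\kappa\Big(\frac1K-x_e\Big)+\frac\sigma{20}\ \le\ 3W=\frac{\kappa}{12K}.$$
Since $C_e\ge1/6$, it follows that $x_e\ge1/(2K)$. Since $C_e\le1/5$ and $x_e\le T_g\le2$, it also follows that
$$\sigma\le20\Big(\frac\kappa{12}+\frac{2\kappa}5\Big)\le10\kappa\le\frac1{4fK}.$$

Exactly $2f$ signals represent vertices of $e$. One of them therefore has $z_k\ge1/(4fK)\ge\sigma_k$, and (2) forces $p_k\ge1/2$. This holds for every edge, so the signals in $[2N]$ with $p_k\ge1/2$ represent a vertex cover. There are more than $fK/2$ of them, and hence
$$D_g>\frac{fK}2\cdot\frac12\cdot4\eta=W,$$
a contradiction.

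**Two outcomes.** Let inspection reveal only whether $j=M$. ISOP and MLRP still hold, and the rewards and the YES contract use only this bit. Every admissible contract of the coarser setting is also one of the original setting, so the NO case carries over. ∎

### C.4 Proof of Theorem 4.3

**Construction.** Use $c_g,\Lambda,\Lambda_e,\eta$ and $A_{e,u}$ from C.2. There is no action $h$, so $g$ is the costliest action. The first two opinions take values in $\{-N,\dots,0\}$, and the third is pass or fail. For $u,v\in[N]$, the probabilities are as follows.

| Action | First opinion is $-u$ | Second opinion is $-v$ | Third opinion passes |
|---|---|---|---|
| $o$ | as for edge $1$ | as for edge $1$ | $0$ |
| $e$ | $A_{e,u}(\eta\Lambda_e)^u$ | $(\eta\Lambda_e)^v$ | $\Lambda_e^{-(N+1)}$ |
| $g$ | $\eta^u$ | $\eta^v$ | $1$ |

In the first two opinions, the value $0$ receives the remaining probability, which is at least $1-1/\Lambda$. The reward is $1$ for a pass and $0$ otherwise. Set $c_o=0$ and $c_e=R_e\le1/\Lambda$. The second opinion costs $c_g$, and the third costs $c_g\eta^{-(N+1)}$.

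MLRP for the first two opinions follows as for the signals in C.2, with exponent $u$ in place of $u+1$. For the third opinion it holds because the pass probability increases with the action.

Masses and (1) apply without change to the leaves of the contract's decision tree. Call $(-u,-(N+1-u))$ the *history of vertex $u$*. Buying the third opinion after this history has expected cost $c_g$ under $g$, and the resulting pass leaf has $L_e=A_{e,u}$.

**YES case.** Let $C$ be a cover of size $K$. Buy the second opinion after $-u$ for $u\in C$, and the third after the histories of these vertices. Put mass $2c_g$ on each of the $K$ pass leaves, and pay nothing else.

As in C.2, $T_e\le T_g-c_g$ and $T_o=0$, so the contract implements $g$. Its total cost is at most $2c_gK+c_gK+c_g\le4/\sqrt f\le\varepsilon$.

**NO case.** Suppose a contract implements $g$ at total cost below $1$. A history $(-u,-v)$ with $u,v\ge0$ has probability at least $\eta^{u+v}/4$ under $g$. If $u+v\le N$, buying the third opinion there would cost at least $c_g/(4\eta)>1$. So it is bought only when $u+v\ge N+1$, which forces $u,v\ge1$.

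Fix an edge $e$. Leaves at depth one or two have $L_e\ge(1-1/\Lambda)^2\ge1-2/\Lambda$. Pass leaves with $u+v\ge N+2$ have $L_e\ge\Lambda/2\ge1$. Fail leaves are unreachable.

If no vertex of $e$ had the third opinion bought after its history, every remaining leaf would have $L_e=1$. Then (1) would give
$$T_g-T_e\le\frac2\Lambda<c_g-\frac1\Lambda\le c_g-c_e,$$
violating the incentive constraint for $e$.

So the vertices after whose histories the third opinion is bought form a cover. These purchases cost more than $c_gfK/2=\sqrt f/2>1$, a contradiction. ∎
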